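\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,textheight=25cm,textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\Nin}{N_\infty}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
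\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\hq}{/\!\!/}
\newcomm\un{\mathbf{1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Global homotopy theory contains equivariant homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Most equivariant $\Nin$-operads, and most equivariant spectra, are not restrictions of global ones. We prove that all of them are nevertheless fixed points of global ones. For each finite group $G$ we construct a finite group $\Gamma$ with a quotient $\Gamma/N=G$ such that every $\Nin$-operad for $G$ is the operad of $N$-fixed points of a global $\Nin$-operad. Geometric $N$-fixed points exhibit genuine $G$-spectra as a symmetric monoidal localization of global spectra, and the same functor has a fully faithful left adjoint on ring spectra at every level of commutativity. In particular, commutative $G$-ring spectra embed fully faithfully into ultra-commutative ring spectra. We also show that every global transfer system on finite groups is the exact system of norms of a smashing localization of the global sphere.
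\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operation on an object with a group action can be homotopy commutative in several inequivalent ways, depending on which transfers or norms it supports. For a finite group $G$ these are encoded by the $\Nin$-operads of Blumberg and Hill \cite{BH15}, which are classified by $G$-transfer systems \cite{GW,Rub,BP}. They account for a phenomenon studied by Hill and Hopkins \cite{HH}: a localization of a commutative $G$-ring spectrum usually keeps only some of its norms.

Global homotopy theory \cite{Sch} studies objects on which all compact Lie groups act at once. Barrero \cite{Bar} defined global $\Nin$-operads and classified them by \emph{global transfer systems}. He computed the lattice of these for abelian groups in \cite{BarAb}. For families of finite groups, Balchin and Barrero \cite{BB} recently described it in terms of its irreducible elements.

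A global object has an underlying $G$-object for every $G$, but the $G$-objects obtained in this way are very special. For example, let $G=C_2\times C_2$. A global spectrum cannot tell the three subgroups of order $2$ apart, so the suspension spectrum of the orbit $G/(C_2\times 1)$ does not underlie one. For the same reason, no global $\Nin$-operad admits the transfer from the trivial group to one of these subgroups and not to the others. For the quaternion group only $6$ of the $68$ transfer systems are restrictions of global ones \cite[Section~7]{Bar}. Such examples suggest, as in the introduction of \cite{Bar}, that the global theory does not extend the equivariant one, and that its levels of commutativity are easier to enumerate.

In this paper we show that all these obstructions disappear when $G$ is regarded as a \emph{quotient} of a suitable larger group. To every finite group $G$ we attach a finite group $\Gamma$ with a normal subgroup $N$ and $\Gamma/N=G$, which we call a \emph{rigid extension} of $G$. Given a global object, we take its underlying $\Gamma$-object and pass to $N$-fixed points. For a global transfer system $T$ this produces a $G$-transfer system $T^N$.

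\begin{thmintro}[Theorem~\ref{thmoperads}]
Every $\Nin$-operad for $G$ is equivalent to the operad of $N$-fixed points of a global $\Nin$-operad. The map $T\mapsto T^N$ is a surjective homomorphism of complete lattices from global transfer systems to $G$-transfer systems.
\end{thmintro}

So the single lattice of global $\Nin$-operads has the lattice of $\Nin$-operads of every finite group as a quotient. Our main result lifts this from the operads to the stable homotopy theory and to its ring objects. For a global spectrum $E$ we write $\Psi E=\Phi^N(E_\Gamma)$, which is a genuine $G$-spectrum.

\begin{thmintro}[Theorems~\ref{thmrings} and~\ref{thmspectra}]
\leavevmode
\begin{enumerate}[\roman*)]
\item The symmetric monoidal functor $\Psi$ from global spectra to genuine $G$-spectra has a fully faithful left adjoint and a fully faithful right adjoint.
\item For every global transfer system $T$, the functor $\Psi$ from $T$-normed global ring spectra to $T^N$-normed $G$-ring spectra has a fully faithful left adjoint.
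\end{enumerate}
\end{thmintro}

No primes are inverted here. By the first theorem, part ii) covers every level of $G$-equivariant commutativity. At the highest level it says that commutative $G$-ring spectra form a full subcategory of the ultra-commutative ring spectra for finite groups. The finiteness of $G$ is necessary: for a compact Lie group of positive dimension, no functor of the form $\Phi^N(E_\Gamma)$ is even essentially surjective (Proposition~\ref{propdim}).

The same groups also show that every level of global commutativity actually occurs, and that it is produced by the mechanism of Hill and Hopkins.

\begin{thmintro}[Theorem~\ref{thmloc}]
For every global transfer system $T$ there is a smashing localization $\SSS_T$ of the global sphere spectrum for finite groups that underlies a $T'$-normed ring if and only if $T'\subset T$ on finite groups. It is obtained by inverting elements of Burnside rings, and its underlying non-equivariant spectrum is the sphere.
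\end{thmintro}

Three properties of $\Gamma$ drive the proofs. First, $\Gamma$ is the automorphism group of $N$, and $N$ occurs only once as a subquotient of $\Gamma$. Injective homomorphisms between the subgroups containing $N$ then reproduce the orbit category of $G$. Second, $N$ is perfect. By a theorem of Dress \cite{Dress}, $G$-spectra then split off from $\Gamma$-spectra integrally, and this lets us extend a $G$-ring spectrum by declaring it to be the sphere at the remaining subquotients of $\Gamma$. Third, the extension is very far from being split. This is the most delicate part of the construction, and it cannot be avoided, since a split extension only sees the transfer systems that were already restrictions (Example~\ref{exsplit}).

Several ingredients have precedents. Every finite group is the outer automorphism group of a finite group, by work of Cornulier and Sambale \cite{Sam}. Barrero, Barthel, Pol, Strickland and Williamson \cite{BBPSW} note that for this reason the representations of any finite group appear in their algebraic model of rational global spectra. That observation is a rational precursor of part i) of our main result. We need more control than these results provide, so we build our groups directly, using Frucht's idea of encoding $G$ by its coloured Cayley graph. Our non-split layer is modelled on torsion-free crystallographic groups. Lenz \cite{Lenz} relates the two theories in a different way, through the larger $G$-global homotopy theory. Norms on idempotent summands of the sphere of one group were determined by B\"ohme \cite{Boh}.

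For ring spectra we use the $T$-normed global rings of Balderrama, Davies and Linskens \cite{BDL}, which are defined for finite groups. When $T$ is complete they are Schwede's ultra-commutative ring spectra, by Lenz, Linskens and P\"utzst\"uck \cite{LLP}. For other $T$ they are expected to be modelled by algebras over global $\Nin$-operads in orthogonal spectra \cite[Section~2]{BDL}. We neither prove nor use that comparison.

\section{Background on global spectra and normed rings}\label{secback}

This section fixes notation and collects the results that we quote. Categories are $\infty$-categories.

\begin{defi}[{\cite[Section 4]{Bar}}]
A \emph{global transfer system} $T$ is a partial order $\leqslant_T$ on compact Lie groups that refines the closed finite index subgroup relation, and such that $K\leqslant_T H$ implies $\theta^{-1}(K)\leqslant_T L$ for every continuous homomorphism $\theta\colon L\to H$. For a finite group $G$, a \emph{$G$-transfer system} is a partial order on the subgroups of $G$ that refines inclusion and is closed under conjugation and restriction to subgroups.
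\end{defi}

These form complete lattices $I_\Lie$ and $I_G$. In both, meets are intersections and joins are transitive closures of unions.

Let $\GG$ be the category of finite groupoids. There is a product-preserving functor $B\mapsto\Sp_B$ on the category of spans $\Span(\GG)$, whose value on $BL$ is the category $\Sp^L$ of genuine $L$-spectra \cite[Section~9]{BH21}, \cite[Section~2]{BDL}. A span $\phi=(B\xleftarrow{f}M\xrightarrow{g}B')$ with $g$ faithful acts by the \emph{transition functor} $\phi_\otimes=g_\otimes f^\ast$. Here $f^\ast$ is restriction, and $g_\otimes$ is given by norms and smash products. Transition functors are symmetric monoidal and preserve sifted colimits. Geometric fixed points are jointly conservative, and there are natural equivalences
\begin{equation}\label{eqgeom}
\Phi^J(\alpha^\ast W)\simeq\Phi^{\alpha(J)}W,\qquad
\Phi^J(N_K^HW)\simeq\bigotimes_{JhK\in J\backslash H/K}\Phi^{h^{-1}Jh\cap K}W .
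\end{equation}

Let $\CC$ be a category over $\Span(\GG)$ with a class of marked morphisms. By a \emph{section} over $\CC$ we mean a section of the cocartesian fibration classified by $c\mapsto\Sp_c$. It has values $E_c\in\Sp_c$ and structure maps $\phi_\otimes E_c\to E_{c'}$. A section is \emph{marked} if the structure maps of all marked morphisms are equivalences.

\begin{defi}[{\cite[Section 2]{BDL}}]
Let $T$ be a global transfer system. A map of finite groupoids is \emph{$T$-admissible} if it is faithful and the induced inclusions of isotropy groups lie in $T$. Let $\CC_T\subset\Span(\GG)$ consist of the spans with $T$-admissible forward leg, and mark the backward faithful maps. The category $\UCom^T$ of \emph{$T$-normed global rings} is the category of marked sections over $\CC_T$.

Let $\tau$ be a $G$-transfer system. Let $\CC_{G,\tau}$ be the category of spans of finite $G$-sets whose forward leg induces inclusions of stabilizers that lie in $\tau$. Map it to $\Span(\GG)$ by the action groupoid $X\mapsto X\hq G$, and mark all backward maps. The category $\NAlg_G^\tau$ of \emph{$\tau$-normed $G$-rings} is the category of marked sections over $\CC_{G,\tau}$.
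\end{defi}

The categories $\CC_T$ and $\CC_{G,\tau}$ are semiadditive, with direct sums given by disjoint unions. For the complete transfer systems, $\NAlg^\tau_G$ is modelled by strictly commutative $G$-ring spectra, and $\UCom^T$ by ultra-commutative ring spectra up to equivalence at finite groups \cite[Theorems~A and~B]{LLP}.

A \emph{global family} $\FF$ is a class of groups closed under isomorphisms, subgroups and quotients. For a global family of finite groups, let $\CC_{T,\FF}\subset\CC_T$ be the full subcategory of groupoids with isotropy in $\FF$. Its marked sections form a category $\UCom^T_\FF$. Schwede's category $\Sp^\gl_\FF$ of $\FF$-global spectra is the category of marked sections over the subcategory of \emph{connected} groupoids with isotropy in $\FF$ and \emph{backward} maps; see \cite[Theorem~11.10]{LNP} and \cite[Section~2]{BDL}. We write $\Sp^\gl$ for the category of global spectra for all compact Lie groups. The forgetful functor $\Sp^\gl\to\Sp^\gl_\FF$ has fully faithful left and right adjoints \cite[Theorem~4.5.1]{Sch}.

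We will use relative left Kan extensions in the following form. It is obtained by applying \cite[4.3.1.9, 4.3.1.10, 4.3.2.15 and 4.3.2.17]{HTT} to the mapping cylinder of $j$.

\begin{lemm}\label{lemkan}
Let $j\colon\mathcal A\to\CC$ be a functor of small categories over $\Span(\GG)$, and let $R$ be a section over $\mathcal A$. For $c\in\CC$ consider the diagram
\[F_c\colon\mathcal A_{/c}\to\Sp_c,\qquad (a,\phi\colon ja\to c)\mapsto\phi_\otimes R_a .\]
Suppose that the transition functors of $\CC$ preserve colimits of these shapes. Then there is a section $j_!R$ over $\CC$ with $(j_!R)_c=\colim F_c$, whose structure maps are induced by postcomposition. It satisfies $\Map(j_!R,E)\simeq\Map(R,j^\ast E)$ for all sections $E$ over $\CC$.
\end{lemm}

Finally we recall two results of Dress \cite{Dress}, \cite[Chapter~1]{tD}. Consider a conjugation invariant function from the subgroups of a finite group $L$ to $\{0,1\}$. It is the mark function of an idempotent of the Burnside ring $A(L)$ if it is unchanged by passing to normal subgroups of prime index. It is the mark function of an idempotent of $A(L)_{(\ell)}$ if its value at $J$ depends only on $O^\ell(J)$, the smallest normal subgroup of $J$ of $\ell$-power index.

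\section{Rigid extensions of finite groups}\label{secrigid}

In this section all groups are finite. Given a surjection $\pi\colon\Gamma\to G$ with kernel $N$, we write $\widetilde H=\pi^{-1}(H)$ for $H\leqslant G$.

\begin{defi}
The surjection $\pi$ is a \emph{rigid extension} of $G$ if the following hold.
\begin{enumerate}[(R1)]
\item The group $N$ is perfect.
\item For $H\leqslant G$, every injective homomorphism $\widetilde H\to\Gamma$ is conjugation by a unique element of $\Gamma$.
\item If $L\leqslant\Gamma$ and $q\colon L\to L'$ is a surjection onto a group that contains a copy of $N$, then $N\leqslant L$ and $q$ is an isomorphism.
\item For $H\leqslant G$ and every homomorphism $\theta\colon\widetilde H\to\Gamma$, the composite $\pi\theta$ is either trivial or of the form $x\mapsto g\pi(x)g^{-1}$ for some $g\in G$.
\end{enumerate}
\end{defi}

We first arrange the first three conditions, with a split extension.

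\begin{lemm}\label{lemsplit}
For every group $G$ there are a nonabelian simple group $S$ with $|S|>|G|$ and a split extension $\Gamma=N\rtimes G$ with the following properties.
\begin{enumerate}[\roman*)]
\item All composition factors of $N$ are isomorphic to $S$.
\item Condition \textup{(R3)} holds.
\item If $N\leqslant L\leqslant\Gamma$ and $\theta\colon L\to\Gamma$ is injective on $N$, then $\theta$ is conjugation by a unique element of $\Gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $S$ be the symplectic group $\mathrm{Sp}_{2m}(\mathbb F_2)$ with $m\geqslant\max(3,|G|)$. It is simple, it has no outer automorphisms, and it has $m$ conjugacy classes of maximal parabolic subgroups \cite[Chapter~3]{Wil}. These subgroups are self-normalizing. So we can choose pairwise non-isomorphic transitive $S$-sets $Z_a$, for $a\in G$, each with more than one point and with no non-trivial automorphisms.

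Put $Q=S^G$. For $g\in G$ let $Y_{g,1}=Z_1$, with $Q$ acting through its coordinate $g$. For $a\neq1$ let $Y_{g,a}=Z_1\times Z_a$, with $Q$ acting through its coordinates $g$ and $ga$. These transitive $Q$-sets are pairwise non-isomorphic and have no non-trivial automorphisms. Hence their disjoint union $Y$ has no non-trivial automorphisms as a $Q$-set. Left translation of the index $g$ extends the action of $Q$ to a faithful action of $Q\rtimes G$ on $Y$.

We claim that $Q\rtimes G$ is the normalizer of $Q$ in $\Sym(Y)$. An element of the normalizer induces an automorphism of $Q$, and $\Aut(Q)=S\wr\Sym(G)$. After multiplying by an element of $Q$, it therefore permutes the coordinates by some $\sigma\in\Sym(G)$. Since it permutes the orbits of $Y$, we have $\sigma(ga)=\sigma(g)a$ for all $g$ and $a$. Thus $\sigma$ is a left translation. After multiplying by an element of $G$, our element centralizes $Q$, and so it is trivial.

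Now set
\[\Gamma=S^Y\rtimes(Q\rtimes G),\qquad N=S^Y\rtimes Q .\]
Part i) is clear. The subgroup $S^Y$ has trivial centralizer in $\Gamma$ and is the socle of $N$. Hence $\Aut(N)$ is the normalizer of $N$ in $\Aut(S^Y)=S\wr\Sym(Y)$. By the claim, conjugation is an isomorphism $\Gamma\cong\Aut(N)$.

For ii), let $N'\leqslant L'$ be a copy of $N$ and put $L_1=q^{-1}(N')$. Then $q(L_1\cap N)$ is normal in $N'$ of index at most $|G|$, so it equals $N'$ by i). Comparing orders, we see that $N\leqslant L_1$ and that $q$ is injective on $N$. The kernel of $q$ and $N$ are then normal subgroups of $L$ with trivial intersection. So the kernel centralizes $N$, and it is trivial.

For iii), part ii) applied to the identity of $\theta(N)$ gives $\theta(N)=N$. So $\theta$ agrees on $N$ with conjugation by a unique element of $\Gamma$, and we may assume that $\theta$ is the identity on $N$. Then $x$ and $\theta(x)$ induce the same automorphism of $N$ for each $x\in L$, whence $\theta(x)=x$.
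\end{proof}

To achieve (R4) we must prevent small quotients of $\widetilde H$ from mapping to $\Gamma$ in an essential way. We do this by making the orders of elements large while keeping the kernel perfect.

\begin{lemm}\label{lemblock}
Let $p$ be a prime, let $k\geqslant1$, and let $A$ be a nonabelian simple group with non-cyclic Sylow $p$-subgroups. There is a surjection $\chi\colon P\to\ZZ/p$ such that:
\begin{enumerate}[\roman*)]
\item The kernel $P^0$ is perfect and has an abelian normal subgroup with quotient $A$.
\item Every element of $P\setminus P^0$ has order divisible by $p^k$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y=\coprod_{a\in A}A/\langle a\rangle$. Every element of $A$ has a fixed point in $Y$, and every orbit has cardinality divisible by $p$. Let $V$ be the $A$-module of functions $f\colon Y\to\ZZ/p^k$ that are constant modulo $p$ and have sum zero on each orbit. Put $P=V\rtimes A$, and let $\chi(f,a)$ be the value of $f$ modulo $p$. This is a homomorphism. It is surjective: start with the constant function $1$, and subtract the cardinality of each orbit at one of its points.

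The kernel is $V^0\rtimes A$, where $V^0$ consists of the functions in $V$ with values in $p\ZZ/p^k$. The module $V^0$ is generated by the differences $c(\delta_{ay}-\delta_y)$, so it is a quotient of a sum of copies of the augmentation ideal $I\subset\ZZ[A]$. The coinvariants of $I$ are $I/I^2\cong A^{\mathrm{ab}}=0$. Thus $V^0$ has no coinvariants, and $P^0$ is perfect.

Let $(f,a)\notin P^0$, and let $y$ be fixed by $a$. Evaluation at $y$ is a homomorphism $V\rtimes\langle a\rangle\to\ZZ/p^k$, and it sends $(f,a)$ to a generator. This proves ii).
\end{proof}

\begin{lemm}\label{lemnonsplit}
Every group $G$ has an extension $\Gamma_1\to G$ that satisfies \textup{(R1)} and \textup{(R4)}.
\end{lemm}

\begin{proof}
Let $\Gamma_0=N_0\rtimes G$ be as in Lemma~\ref{lemsplit}. Choose $k$ with $2^k>|\Gamma_0|$. Choose a simple alternating group $A$ with $|A|>|\Gamma_0|$ whose Sylow $p$-subgroups are non-cyclic for all primes $p$ dividing $|\Gamma_0|$.

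For each subgroup $C\leqslant\Gamma_0$ of prime order take $\chi_C\colon P_C\to C$ as in Lemma~\ref{lemblock}. Choose representatives $t_y$ of the cosets $y\in\Gamma_0/C$, with $t_C=1$, and put
\[E_C=\bigl\{(b,(x_y)_y)\in\Gamma_0\times P_C^{\Gamma_0/C}\ \big|\ \chi_C(x_y)=t_{by}^{-1}bt_y\text{ for all }y\bigr\}.\]
This is a subgroup of the wreath product, whose multiplication is $(b,x)(b',x')=(bb',(x_{b'y}x'_y)_y)$. Let $\Gamma_1$ be the fibre product of all the $E_C$ over $\Gamma_0$. The kernel $M$ of the surjection $\Gamma_1\to\Gamma_0$ is a direct product of groups $M_y\cong P_C^0$, indexed by $y\in\coprod_C\Gamma_0/C$. An element over $b\in\Gamma_0$ conjugates $M_y$ to $M_{by}$. Since $M$ and $N_0$ are perfect, the composite $\pi\colon\Gamma_1\to G$ satisfies (R1). We make two observations.

\begin{enumerate}[(a)]
\item The only simple quotient of $M_y$ is $A$. Hence $M$ has no non-trivial homomorphism to $\Gamma_0$.
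\item If $x\in\Gamma_1\setminus M$, then the order of $x$ does not divide $|\Gamma_0|$. Indeed, some power of $x$ lies over a generator $b$ of a subgroup $C$ of prime order $p$. On the preimage of $C$, the coordinate at the coset $C$ is a homomorphism to $P_C$. It sends this power to an element over $b$, whose order is divisible by $p^k$.
\end{enumerate}

Let $\theta\colon\widetilde H\to\Gamma_1$ be a homomorphism. By (a) we have $\theta(M)\leqslant M$, so $\theta$ induces $\bar\theta\colon N_0\rtimes H\to\Gamma_0$. If $\bar\theta$ is injective on $N_0$, it is a conjugation by Lemma~\ref{lemsplit}, and $\pi\theta$ has the second form allowed in (R4). If $\theta(M)=1$, then the order of $\theta(\widetilde H)$ divides $|\Gamma_0|$. By (b) this image lies in $M$, so $\pi\theta$ is trivial.

We show that one of these two cases always occurs. Otherwise $D=N_0\cap\ker\bar\theta$ is non-trivial, and $\theta(M_y)\neq1$ for some $y$. The group $D$ is normal in $N_0$, so it is nonabelian, while the stabilizer of $y$ has prime order. Hence $dy\neq y$ for some $d\in D$. A lift of $d$ to $\widetilde H$ is sent by $\theta$ into $M$. Therefore the subgroups $\theta(M_y)$ and $\theta(M_{dy})$ are conjugate in $M$, and they commute with each other.

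Now $M$ has an abelian normal subgroup whose quotient is a power of $A$, and $\theta(M_y)$ is perfect and non-trivial. So one of the projections $\rho\colon M\to A$ is non-trivial on $\theta(M_y)$. By (a) we get $\rho\theta(M_y)=A$, and then also $\rho\theta(M_{dy})=A$. This makes $A$ abelian, which is a contradiction.
\end{proof}

\begin{thm}\label{thmrigid}
Every finite group has a rigid extension.
\end{thm}

\begin{proof}
Take $\Gamma_1\to G$ from Lemma~\ref{lemnonsplit}, and apply Lemma~\ref{lemsplit} to $\Gamma_1$ to obtain $\Gamma=N_2\rtimes\Gamma_1$. Let $\pi\colon\Gamma\to G$ be the composite. Its kernel $N$ contains $N_2$. It is an extension of perfect groups, which gives (R1). Condition (R2) follows from Lemma~\ref{lemsplit}~iii).

In the situation of (R3) the group $L'$ contains a copy of $N_2$, so $q$ is an isomorphism by Lemma~\ref{lemsplit}~ii). Then $L$ contains the image of an injective homomorphism $N\to\Gamma$, and this image is $N$ by (R2).

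For (R4), the composite $\widetilde H\xrightarrow{\theta}\Gamma\to\Gamma_1$ is trivial on $N_2$, because the composition factors of $N_2$ are larger than $\Gamma_1$. It thus factors through the preimage of $H$ in $\Gamma_1$, and Lemma~\ref{lemnonsplit} applies.
\end{proof}

\section{Equivariant $\Nin$-operads as fixed points of global $\Nin$-operads}

In this section and the next we fix a finite group $G$ and a rigid extension $\pi\colon\Gamma\to G$ with kernel $N$.

\begin{constr}
For a global transfer system $T$, define a relation $T^N$ on the subgroups of $G$ by
\[K\leqslant_{T^N}H\quad\text{if and only if}\quad\widetilde K\leqslant_T\widetilde H .\]
Pulling back along conjugations and inclusions in $\Gamma$ shows that $T^N$ is a $G$-transfer system.
\end{constr}

Let $\UU_\Gamma$ be a complete $\Gamma$-universe. If $\Pop$ is an operad in orthogonal spaces for the categorical product, then its underlying $\Gamma$-spaces form a $\Gamma$-operad $\Pop(\UU_\Gamma)$, and $\Pop(\UU_\Gamma)^N$ is a $G$-operad.

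\begin{thm}\label{thmoperads}
The map $I_\Lie\to I_G$, $T\mapsto T^N$, is a surjective homomorphism of complete lattices. Every $\Nin$-operad for $G$ is equivalent to $\Pop(\UU_\Gamma)^N$ for a global $\Nin$-operad $\Pop$.
\end{thm}

\begin{proof}
The map clearly preserves meets. It preserves joins because every subgroup between $\widetilde K$ and $\widetilde H$ is again the preimage of a subgroup of $G$.

Let $\tau$ be a $G$-transfer system. For a closed finite index subgroup $K$ of a compact Lie group $L$, declare that $K\leqslant_TL$ if the following holds: for every $H\leqslant G$ and every homomorphism $\theta\colon\widetilde H\to L$, there is $J\leqslant_\tau H$ with $\theta^{-1}(K)=\widetilde J$. This relation is reflexive and closed under pullback. It is also transitive. Indeed, if $K\leqslant_TK'\leqslant_TL$, then $\theta^{-1}(K')=\widetilde{J'}$ with $J'\leqslant_\tau H$, and we apply the condition for $K\leqslant_TK'$ to $\theta\colon\widetilde{J'}\to K'$. So $T$ is a global transfer system.

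Taking $\theta$ to be the identity gives $T^N\subset\tau$. Conversely, let $K\leqslant_\tau H$, and let $\theta\colon\widetilde{H_1}\to\widetilde H$ be a homomorphism. By (R4), either $\theta^{-1}(\widetilde K)=\widetilde{H_1}$, or $\theta^{-1}(\widetilde K)$ is the preimage of $H_1\cap g^{-1}Kg$ for some $g\in G$ with $gH_1g^{-1}\leqslant H$. In the second case $H_1\cap g^{-1}Kg\leqslant_\tau H_1$. Hence $\widetilde K\leqslant_T\widetilde H$, and $T^N=\tau$.

Let $\Pop$ be the global $\Nin$-operad with transfer system $T$ constructed in \cite[Section~6]{Bar}. It is a product of operads of the form
\[V\mapsto\Map^{O(n)}(\mathbf L(V,\UU_{O(n)}),\mathcal O),\]
where $\mathcal O$ is an $\Nin$-operad for $O(n)$ and $\mathbf L$ denotes linear isometric embeddings. So $\Pop$ is an operad for the categorical product, and the symmetric groups act freely on it. Its orthogonal spaces are closed, because restriction of linear isometric embeddings to a subspace is a quotient map. By \cite[Remark~6.2]{Bar}, $\Pop(\UU_\Gamma)$ is an $\Nin$-operad for $\Gamma$, and its transfer system is the restriction of $T$.

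The preimage in $\Gamma\times\Sigma_m$ of a graph subgroup of $G\times\Sigma_m$ is a graph subgroup. Its fixed points in $\Pop_m(\UU_\Gamma)$ are those of the original subgroup in $\Pop_m(\UU_\Gamma)^N$. Therefore $\Pop(\UU_\Gamma)^N$ is an $\Nin$-operad for $G$ with transfer system $T^N=\tau$. Any two such operads are equivalent \cite{BH15}.
\end{proof}

\section{Embedding equivariant spectra and normed rings}

Our goal in this section is the main result. Only (R1)--(R3) are used. We first place $G$-rings inside the sections over the subgroups of $\Gamma$ that contain $N$. We then extend them to all subquotients of $\Gamma$ by a left Kan extension that we can compute, and finally to all finite groups.

Let $\FF$ be the global family of subquotients of $\Gamma$. For a finite $G$-set $X$ put $\iota X=X\hq\Gamma$, so that $\iota(G/H)\simeq B\widetilde H$. The functor $\iota$ preserves pullbacks and finite coproducts, and it sends all maps to faithful maps. Call a groupoid with isotropy in $\FF$ \emph{pure} if each of its isotropy groups contains a copy of $N$.

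\begin{lemm}\label{lemorbit}
The functor $\iota$ is an equivalence from finite $G$-sets to the category of pure groupoids and faithful maps. If $L\in\FF$ and the image of $\alpha\colon L\to\Gamma$ contains $N$, then $\alpha$ is injective.
\end{lemm}

\begin{proof}
Every $L\in\FF$ is a quotient of some $L_0\leqslant\Gamma$. If $L$ contains a copy of $N$, then $L\cong L_0=\widetilde H$ for some $H$ by (R3). So $\iota$ is essentially surjective. Applying (R3) to $L_0\to L\to\alpha(L)$ proves the second statement.

The groupoid of faithful maps $B\widetilde K\to B\widetilde H$ is the action groupoid of $\widetilde H$ on the set of injective homomorphisms $\widetilde K\to\widetilde H$. By (R2) this set is $\{\gamma\in\Gamma\mid\gamma\widetilde K\gamma^{-1}\leqslant\widetilde H\}$, and $\widetilde H$ acts on it by left multiplication. The action is free, and its quotient is the set of $G$-maps $G/K\to G/H$.
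\end{proof}

Fix a global transfer system $T$ and write $\CC_G=\CC_{G,T^N}$. By the definition of $T^N$ we obtain a functor $\iota\colon\CC_G\to\CC_{T,\FF}$, which preserves direct sums and marked morphisms.

\begin{lemm}\label{lemdress}
The functor $X\mapsto\Sp_{\iota X}$ on $\CC_G$ is a product $\DD\times\DD'$. The projection to $\DD$ is the localization at the maps that are equivalences on $\Phi^L$ for all $L\geqslant N$. The projection to $\DD'$ is the analogous localization for the subgroups $L\not\geqslant N$. There is a natural equivalence $\DD_X\simeq\Sp_{X\hq G}$ under which the first projection is $\Phi^N$.
\end{lemm}

\begin{proof}
Since $N$ is perfect, a subgroup $L\leqslant\Gamma$ contains $N$ if and only if any given normal subgroup of prime index in $L$ does. By Dress's theorem there is an idempotent $e\in A(\Gamma)$ with mark $1$ exactly at the subgroups containing $N$. The idempotents $e$ and $1-e$ split each $\Sp_{\iota X}$ as the product of the two localizations.

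A subgroup $L$ contains $N$ if and only if $L\cap\widetilde K$ does. By \eqref{eqgeom}, the transition functors of $\CC_G$ thus preserve both classes of maps. So the localizations and the splitting are functorial on $\CC_G$.

We have $\iota X=X\hq G\times_{BG}B\Gamma$. The maps $\iota X\to X\hq G$ therefore have cartesian naturality squares, and inflation along them is a natural transformation of functors on $\CC_G$. The composite $\Sp_{X\hq G}\to\Sp_{\iota X}\to\DD_X$ is an equivalence with inverse $\Phi^N$, by \cite[Section~II.9]{LMS}.
\end{proof}

\begin{constr}\label{constrpsi}
By Lemma~\ref{lemdress}, the category of marked sections of $X\mapsto\Sp_{\iota X}$ is the product of $\NAlg_G^{T^N}$ and the category of marked sections of $\DD'$. Restricting along $\iota$ and projecting to the first factor defines
\[\Psi\colon\UCom^T\longrightarrow\UCom^T_\FF\longrightarrow\NAlg_G^{T^N}.\]
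The underlying $G$-spectrum of $\Psi E$ is $\Phi^N(E_\Gamma)$.

The empty set is initial in $\CC_G$, and the fibre over it is a point. Pushing forward from it gives a cocartesian section $\mathbf 1$ of $\DD'$, which is initial among all sections. Hence the projection to $\NAlg_G^{T^N}$ has the fully faithful left adjoint $R\mapsto\widetilde R=(R,\mathbf 1)$. The unit maps $\mathbf 1\to\widetilde R_X$ are equivalences on $\Phi^L$ whenever $L$ does not contain $N$.
\end{constr}

The next proposition is the central step. Its content is that the additional restrictions, inflations and norms of the global theory only contribute copies of the sphere.

\begin{prop}\label{propkan}
For $R\in\NAlg_G^{T^N}$, the section $\iota_!\widetilde R$ over $\CC_{T,\FF}$ exists and is marked. The unit $\widetilde R\to\iota^\ast\iota_!\widetilde R$ is an equivalence.
\end{prop}

\begin{proof}
Fix $B\in\CC_{T,\FF}$, and let $\mathcal K=(\CC_G)_{/B}$. Its objects are pairs $x=(X,\phi)$, where $\phi$ is a span $\iota X\leftarrow M\to B$. Since $\iota$ preserves direct sums, $\mathcal K$ has finite coproducts, given by disjoint union. So it is sifted, and Lemma~\ref{lemkan} provides $\iota_!\widetilde R$. Its value at $B$ is the colimit of $F=F_B\colon\mathcal K\to\Sp_B$, where $F(x)=\phi_\otimes\widetilde R_X$.

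\emph{Good and bad spans.} Each component $BL$ of $M$ maps to $B\Gamma$ through $\iota X$. Call the component \emph{good} if the image of $L$ in $\Gamma$ contains $N$, and \emph{bad} otherwise. Precomposing $\phi$ with a morphism of $\CC_G$ replaces $L$ by preimages of subgroups of the form $\widetilde K$. Such a preimage is good if and only if $L$ is good. So the presheaf $X\mapsto\Map(\iota X,B)$ on $\CC_G$ is the product of two subpresheaves, consisting of the spans with only good and with only bad components. We write $\phi=\phi_g+\phi_b$ for this decomposition, and $\mathcal K_g,\mathcal K_b\subset\mathcal K$ for the corresponding full subcategories.

By Lemma~\ref{lemorbit}, the union of the pure components of $B$ is $\iota X_B$ for a finite $G$-set $X_B$. In a good span, $M$ is pure and $M\to\iota X$ is faithful, by the same lemma. The faithful map $M\to B$ then lands in $\iota X_B$. Using the lemma once more, good spans are the same as morphisms $X\to X_B$ in $\CC_G$. In other words, $\mathcal K_g$ has a terminal object $x_B$, given by the inclusion $\iota X_B\to B$.

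\emph{Morphisms inverted by $F$.} The functor $F$ inverts the following two kinds of morphisms.
\begin{enumerate}[(a)]
\item Morphisms that lie over backward maps of $\CC_G$. This holds because $\widetilde R$ is marked.
\item The inclusions $x\to x\amalg y$, where $y=(Y,\psi)$ is bad.
\end{enumerate}
To see (b), note that $F$ sends this inclusion to the smash product of $F(x)$ with $\psi_\otimes(\mathbf 1\to\widetilde R_Y)$. The restriction of $\mathbf 1\to\widetilde R_Y$ along the backward leg of $\psi$ is an equivalence. Indeed, by \eqref{eqgeom} its geometric fixed points only involve subgroups of $\Gamma$ that do not contain $N$.

\emph{The colimit.} Disjoint union is also the product in $\CC_G$. Hence the functor $\amalg\colon\mathcal K_g\times\mathcal K_b\to\mathcal K$ is right adjoint to
\[x=(X,\phi)\mapsto(x_g,x_b)=\bigl((X,\phi_g),(X,\phi_b)\bigr).\]
The unit $x\to x_g\amalg x_b$ lies over the backward fold map. Right adjoints are cofinal and $x_B$ is terminal in $\mathcal K_g$, so
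\[\colim F\simeq\colim_{y\in\mathcal K_b}F(x_B\amalg y).\]
The category $\mathcal K_b$ has the empty span as an initial object. By (b), the last diagram inverts every morphism out of this object, and so it is constant. Thus $F(x_B)\to\colim F$ is an equivalence.

More generally, suppose that the good part of $x=(X,\phi)$ corresponds to a \emph{backward} map $X\to X_B$ of $\CC_G$. By (a) and (b), $F$ inverts all three maps in
\[x\longrightarrow x_g\amalg x_b\longleftarrow x_g\longrightarrow x_B .\]
So $F(x)\to\colim F$ is an equivalence as well.

\emph{Conclusion.} For $B=\iota X$ we have $x_B=(X,\mathrm{id})$, which shows that the unit is an equivalence. Now let $u\colon B_1\to B$ be faithful. The structure map $u^\ast(\iota_!\widetilde R)_B\to(\iota_!\widetilde R)_{B_1}$ is identified with $F_{B_1}(x)\to\colim F_{B_1}$, where $x$ is the span
\[\iota X_B\longleftarrow\iota X_B\times_BB_1\longrightarrow B_1 .\]
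Its middle term is the union of the components of $B_1$ that map to $\iota X_B$. By (R3), the good ones among them are exactly the pure components of $B_1$. So the good part of $x$ is $\iota X_B\leftarrow\iota X_{B_1}\to B_1$, which corresponds to a backward map of $\CC_G$. By the previous paragraph the structure map is an equivalence, and $\iota_!\widetilde R$ is marked.
\end{proof}

It remains to pass from $\FF$ to all finite groups. This works for any global family.

\begin{lemm}\label{lemfamily}
The restriction functor $r\colon\UCom^T\to\UCom^T_\FF$ has fully faithful left and right adjoints.
\end{lemm}

\begin{proof}
We construct the right adjoint as a relative right Kan extension. Let $E\in\UCom^T_\FF$ and $B\in\CC_T$. Let $\mathcal I_B\subset(\CC_{T,\FF})_{B/}$ be the full subcategory of backward faithful maps. It is the opposite of the category of faithful maps $M\to B$ with isotropy in $\FF$.

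Consider a span $B\leftarrow M\to B_0$ with $B_0\in\CC_{T,\FF}$. Factor its backward leg as a map $M\to M'$ with connected fibres, followed by a faithful map $M'\to B$. The isotropy groups of $M'$ are subquotients of those of $B_0$, so they lie in $\FF$. By the orthogonality of these two classes of maps, sending the span to $M'\to B$ is right adjoint to the inclusion of $\mathcal I_B$. Relative limits over $(\CC_{T,\FF})_{B/}$ may therefore be computed on $\mathcal I_B$.

Since $E$ is marked, it defines an object of $\lim_{\mathcal I_B}\Sp_M$. By \cite[Theorem~6.42]{MNN}, the restriction functor $\Sp_B\to\lim_{\mathcal I_B}\Sp_M$ has a fully faithful right adjoint, whose image consists of the $\FF$-complete objects. Let $\widehat E_B$ be the image of $E$. Then $\widehat E_B$ restricts to $E_M$ on every $M\in\mathcal I_B$, and
\[\Map(W,\widehat E_B)\simeq\lim_{\mathcal I_B}\Map(W|_M,E_M)\qquad\text{for all }W\in\Sp_B .\]
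For a cocartesian fibration this says that $\widehat E_B$ is the relative limit. So the relative right Kan extension $\widehat E$ exists \cite[4.3.2.15]{HTT}.

Restriction along a faithful map preserves $\FF$-completeness. A map between $\FF$-complete objects is an equivalence if it is one on all subgroups in $\FF$. Hence $\widehat E$ is marked. By \cite[4.3.2.17]{HTT}, $E\mapsto\widehat E$ is a fully faithful right adjoint of $r$.

Both categories of marked sections are accessible \cite[5.4.7.11]{HTT}. Their sifted colimits are computed valuewise, because transition functors preserve them. So are their limits, because restriction along faithful maps preserves limits. Thus both categories are presentable, and $r$ has a left adjoint. In an adjoint triple, one outer functor is fully faithful if and only if the other is.
\end{proof}

\begin{thm}\label{thmrings}
For every global transfer system $T$, the functor $\Psi\colon\UCom^T\to\NAlg_G^{T^N}$ has a fully faithful left adjoint.
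\end{thm}

\begin{proof}
Let $R\in\NAlg_G^{T^N}$ and $E\in\UCom^T_\FF$. By Proposition~\ref{propkan}, $\iota_!\widetilde R$ lies in $\UCom^T_\FF$. Lemma~\ref{lemkan} and Construction~\ref{constrpsi} give
\[\Map(\iota_!\widetilde R,E)\simeq\Map(\widetilde R,\iota^\ast E)\simeq\Map(R,\Psi E).\]
The unit of this adjunction is an equivalence by Proposition~\ref{propkan}. Now compose with the fully faithful left adjoint of Lemma~\ref{lemfamily}.
\end{proof}

The statement for spectra follows the same pattern, with a simpler Kan extension. It holds for global spectra with respect to all compact Lie groups.

\begin{thm}\label{thmspectra}
The symmetric monoidal functor $\Psi\colon\Sp^\gl\to\Sp^G$, $E\mapsto\Phi^N(E_\Gamma)$, has fully faithful left and right adjoints. Thus $\Sp^G$ is the quotient of $\Sp^\gl$ by the tensor ideal of those $E$ with $\Phi^{\widetilde H}E\simeq0$ for all $H\leqslant G$.
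\end{thm}

\begin{proof}
The functor $\Psi$ factors through $\Sp^\gl_\FF$, and $\Sp^\gl\to\Sp^\gl_\FF$ has fully faithful adjoints on both sides. So we may work with $\Sp^\gl_\FF$. Colimits there are computed valuewise, so $\Psi$ has a right adjoint. It is enough to construct a fully faithful left adjoint.

Restrict $\iota$ to the opposite of the orbit category of $G$. The cocartesian sections of $X\mapsto\Sp_{\iota X}$ over it form the category $\Sp^\Gamma$, since $G/G$ is a terminal orbit. By Lemma~\ref{lemdress} this category has $\Sp^G$ as a direct factor. For $W\in\Sp^G$ let $\widetilde W$ be the section $(W,0)$. Then $W\mapsto\widetilde W$ is a fully faithful left adjoint of the projection.

Restriction functors preserve all colimits, so Lemma~\ref{lemkan} applies. For $L\in\FF$, the value $(\iota_!\widetilde W)_{BL}$ is the colimit of the spectra $f^\ast\widetilde W_{G/H}$ over all maps $f\colon BL\to B\widetilde H$. The indexing category is a disjoint union of two parts, according to whether the image of $L$ in $\Gamma$ contains $N$. On the part where it does not, the diagram is zero by \eqref{eqgeom}. By Lemma~\ref{lemorbit}, the other part is empty unless $L$ is isomorphic to some $\widetilde K$. In that case it has the identity of $B\widetilde K$ as a terminal object.

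So $\iota_!\widetilde W$ has value $\widetilde W_{G/K}$ at $B\widetilde K$, and it vanishes at the groups that are not pure. The restriction of $\widetilde W$ to a subgroup not containing $N$ is zero. Hence $\iota_!\widetilde W$ is marked. It follows as in Theorem~\ref{thmrings} that $W\mapsto\iota_!\widetilde W$ is left adjoint to $\Psi$, and that the unit is an equivalence.
\end{proof}

\begin{coro}
Let $G$ be a finite group.
\begin{enumerate}[\roman*)]
\item Compact $G$-spectra embed fully faithfully into compact global spectra.
\item For every $G$-transfer system $\tau$, the $\tau$-normed $G$-rings form a coreflective full subcategory of $\UCom^T$ for some global transfer system $T$.
\item Commutative $G$-ring spectra form a coreflective full subcategory of the ultra-commutative ring spectra for finite groups. In particular, each of them is $\Phi^N(E_\Gamma)$ for an ultra-commutative ring spectrum $E$.
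\end{enumerate}
\end{coro}

\begin{proof}
The left adjoint in Theorem~\ref{thmspectra} preserves compact objects, because $\Psi$ preserves colimits. Part ii) combines Theorems~\ref{thmoperads} and~\ref{thmrings}. For iii), take $T$ to be complete, so that $T^N$ is complete too.
\end{proof}

\section{Realizing global transfer systems by localizations of the sphere}

We now use the split extensions of Lemma~\ref{lemsplit} to produce ring spectra with any prescribed system of norms. All groups in this section are finite, and $T$ is a fixed global transfer system.

The idea is to destroy each unwanted norm at its own prime. Geometric fixed points only see the isomorphism type of a group, and not how it sits inside a larger one. So we first replace each unwanted inclusion by one whose source is recognizable from its isomorphism type.

\begin{constr}
List the inclusions $K_i\leqslant H_i$ of finite groups that do not lie in $T$, up to isomorphism. There are countably many. Let $\Gamma_i=N_i\rtimes H_i$ be as in Lemma~\ref{lemsplit}, and put $\widetilde K_i=N_i\rtimes K_i$. Let $\WW_i$ be the class of groups isomorphic to a quotient of a subgroup $L\leqslant_T\Gamma_i$. Choose distinct primes $\ell_i$ such that $\ell_i$ does not divide $|\Gamma_i|$. For a group $L$, define a set of primes
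\[\Sigma(L)=\{\ell_i\mid O^{\ell_i}(L)\notin\WW_i\}.\]
\end{constr}

\begin{lemm}\label{lemsigma}
If $L'$ is a quotient of $L$, or if $L'\leqslant_TL$, then $\Sigma(L')\subset\Sigma(L)$. Moreover $\Sigma(1)=\emptyset$, and $\ell_i$ lies in $\Sigma(\widetilde K_i)$ but not in $\Sigma(\Gamma_i)$.
\end{lemm}

\begin{proof}
The class $\WW_i$ is closed under quotients. It is also closed under $T$-admissible subgroups, because $T$ is transitive and closed under pullback. Write $\ell=\ell_i$, and suppose that $O^\ell(L)\in\WW_i$.

If $L'$ is a quotient of $L$, then $O^\ell(L')$ is a quotient of $O^\ell(L)$, so it lies in $\WW_i$. If $L'\leqslant_TL$, then $L'\cap O^\ell(L)\leqslant_TO^\ell(L)$, so this intersection lies in $\WW_i$. It has order prime to $\ell$, and it is normal of $\ell$-power index in $L'$. Hence it equals $O^\ell(L')$. This proves the first statement.

The groups $1$ and $\Gamma_i$ lie in $\WW_i$, and $\ell$ does not divide $|\Gamma_i|$. It remains to show that $\widetilde K_i\notin\WW_i$. Suppose that some $L\leqslant_T\Gamma_i$ surjects onto $\widetilde K_i$. By Lemma~\ref{lemsplit}, this surjection is an isomorphism, and its inverse is a conjugation in $\Gamma_i$. So $\widetilde K_i\leqslant_T\Gamma_i$. Restricting to the complement $H_i\leqslant\Gamma_i$ gives $K_i\leqslant_TH_i$, a contradiction.
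\end{proof}

\begin{thm}\label{thmloc}
There is a smashing localization $E\mapsto\SSS_T\otimes E$ of the category of global spectra for finite groups, with
\[\Phi^L\SSS_T\simeq\SSS[\Sigma(L)^{-1}].\]
It lifts to $T$-normed global rings. For a global transfer system $T'$, the spectrum $\SSS_T$ underlies a $T'$-normed global ring if and only if $T'\subset T$ on finite groups.
\end{thm}

\begin{proof}
Fix a group $L$. By Dress's theorem there is an idempotent $e_i\in A(L)_{(\ell_i)}$ whose mark at $J\leqslant L$ is $1$ exactly when $\ell_i\in\Sigma(J)$. Choose $a\geqslant1$ such that $\ell_i^a-1$ clears the denominator of $e_i$, and put
\[x_i=1+(\ell_i^a-1)e_i\in A(L).\]
The mark of $x_i$ at $J$ is $\ell_i^a$ if $\ell_i\in\Sigma(J)$, and it is $1$ otherwise. Inverting all the $x_i$ is a smashing localization of $\Sp^L$, whose effect on $\Phi^J$ is to invert $\Sigma(J)$. Taking products over components, we get a localization $\lambda$ of $\Sp_B$ for every finite groupoid $B$. A map is a $\lambda$-equivalence if and only if each $\Phi^J$ sends it to an equivalence after inverting $\Sigma(J)$.

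By \eqref{eqgeom} and Lemma~\ref{lemsigma}, the transition functors of $\CC_T$ preserve $\lambda$-equivalences. So for a morphism $\phi$ of $\CC_T$ and a local object $W'$ we have $\Map(\phi_\otimes\lambda W,W')\simeq\Map(\phi_\otimes W,W')$. This says that the maps $W\to\lambda W$ are reflections onto the local objects in the total category of the cocartesian fibration. They therefore define a localization of the category of sections that is computed valuewise. It preserves marked sections, because $\lambda$ commutes with restriction to subgroups, as one sees on geometric fixed points.

The same applies to the sections over connected groupoids and backward maps. We obtain compatible localizations of $T$-normed global rings and of global spectra. The second one is smashing, because it is so valuewise. Let $\SSS_T$ be the localization of the sphere. It is a $T$-normed ring, and hence also a $T'$-normed ring whenever $T'\subset T$ on finite groups.

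Conversely, suppose that $\SSS_T$ underlies a $T'$-normed ring, and that $K_i\leqslant_{T'}H_i$ for some $i$. Then $\widetilde K_i\leqslant_{T'}\Gamma_i$. Applying $\Phi^{\Gamma_i}$ to the norm map of this inclusion gives a ring map
\[\Phi^{\widetilde K_i}\SSS_T\longrightarrow\Phi^{\Gamma_i}\SSS_T .\]
By Lemma~\ref{lemsigma}, the prime $\ell_i$ is invertible in the source but not in the target. This is impossible.
\end{proof}

\section{The role of the hypotheses}

We finish by explaining why the extension cannot be split, and why $G$ has to be finite.

\begin{ex}\label{exsplit}
Suppose that $\pi\colon\Gamma\to G$ has a section $s$. Pulling back along $s$ and along $\pi$ shows that $\widetilde K\leqslant_T\widetilde H$ if and only if $K\leqslant_TH$. So $T^N$ is just the restriction of $T$ to $G$, and it is closed under all homomorphisms between subgroups of $G$. For the quaternion group, a split extension therefore yields the $6$ transfer systems found in \cite[Section~7]{Bar}, while a rigid extension yields all $68$. The split extensions of Lemma~\ref{lemsplit} are enough for Theorems~\ref{thmrings} and~\ref{thmspectra}. Condition (R4) is what makes every level of commutativity available.
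\end{ex}

\begin{prop}\label{propdim}
Let $\Gamma$ be a compact Lie group with a closed normal subgroup $N$ such that $G=\Gamma/N$ has positive dimension. Then $\Sigma^\infty_+G$ is not equivalent to $\Phi^N(E_\Gamma)$ for any global spectrum $E$.
\end{prop}

\begin{proof}
Let $C$ be the identity component of the centralizer of $N$ in $\Gamma$. The identity component of $\Aut(N)$ consists of inner automorphisms. So $C$ surjects onto the identity component $G^0$ of $G$.

Let $\mu\colon N\times C\to\Gamma$ be the multiplication, and let $p\colon N\times C\to N$ be the projection. A global spectrum $E$ has structure maps
\[\mu^\ast E_\Gamma\longrightarrow E_{N\times C}\longleftarrow p^\ast E_N .\]
They are equivalences after restriction to $N\times1$, on which $\mu$ and $p$ are injective. Applying $\Phi^{N\times1}$ shows that the action of $C$ on the underlying spectrum of $\Phi^N(E_\Gamma)$ is equivalent to a trivial action. In particular, the classes of positive degree in $H_\ast(C;\QQ)$ act as zero on its rational homology.

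A surjection of compact connected Lie groups is surjective on rational homology. So the fundamental class of $G^0$ lifts to $H_\ast(C;\QQ)$. This lift has positive degree, and it acts non-trivially on $H_\ast(G;\QQ)$.
\end{proof}

\end{document}
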